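\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bLam}{\mathbf{\Lambda}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Optimal Full-Rank Signaling over Gaussian MIMO Wiretap Channels via the Cauchy--Schwarz Inequality}
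\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strictly degraded Gaussian MIMO wiretap channel is considered under a total power constraint. A short proof is given for the closed-form optimal transmit covariance of Loyka and Charalambous. Global optimality and uniqueness follow from one application of the Cauchy--Schwarz inequality and the bound $\ln(1+x)\le x$. Concavity of the secrecy rate, matrix derivatives and optimality conditions are not used, and a singular eavesdropper channel needs no limiting argument. The threshold power above which the solution holds is also improved.
\end{abstract}

\section{Introduction}

The Gaussian multiple-input multiple-output (MIMO) wiretap channel is a basic model of physical-layer security. Its secrecy capacity is achieved by Gaussian inputs \cite{Liu}\cite{Khisti}\cite{Oggier}, which leaves the problem of maximizing a difference of two log-determinants over the transmit covariance. Under a total power constraint, explicit solutions are available for a single-antenna receiver \cite{Li}, for two transmit antennas \cite{Vaezi}, and for channels with common right singular vectors \cite{LC-rank}. The full-rank solution for the strictly degraded channel was found by Loyka and Charalambous \cite{LC-12}\cite{LC} and, in a different form, by Fakoorian and Swindlehurst \cite{FS}.

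The proofs in \cite{LC} and \cite{FS} share one plan. The secrecy rate is shown to be concave, so that the Karush--Kuhn--Tucker (KKT) conditions are sufficient for optimality. In \cite{LC} this takes a separate lemma and proposition, based on the matrix convexity of the inverse, while \cite{FS} refers to the argument of \cite{Oggier}. The Lagrangian is then differentiated, and the resulting matrix equation is solved by showing that several matrices have common eigenvectors. This is done for a non-singular eavesdropper channel, and the singular case is recovered afterwards.

The main contribution of the present paper is a proof of \cite[Theorem 1]{LC}, restated as Theorem \ref{thm:main} below, in which all these steps are replaced by a single use of the Cauchy--Schwarz inequality. It compares the rate of an arbitrary covariance directly with that of the claimed optimum. Apart from the spectral theorem, the only matrix result needed is the Cauchy--Binet formula.

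The solution itself is due to \cite{LC}, and the routine checks of its feasibility and of the capacity formula are essentially those given there. The closest antecedent of our optimality argument is the device of fixing a linear estimator, which Khisti and Wornell \cite{Khisti} use to analyze their saddle point; see Remark \ref{rem:mmse}.

As a by-product, Proposition \ref{prop:threshold} gives an explicit threshold power that never exceeds the one in \cite{LC}. It is exact when the two channels have common right singular vectors.

\section{Gaussian MIMO Wiretap Channel Model}

A transmitter with $m$ antennas sends $\bx\in\mathbb{C}^m$. The legitimate receiver ($k=1$) and the eavesdropper ($k=2$) observe
\begin{equation}
\by_k=\bH_k\bx+\boldsymbol{\xi}_k,
\end{equation}
where the channel matrices $\bH_k$ are fixed and known, and $\boldsymbol{\xi}_k$ is circularly-symmetric Gaussian noise with identity covariance. We write $\bA^+$ for the conjugate transpose and $|\bA|$ for the determinant. For Hermitian matrices, $\bA>\bB$ ($\bA\ge\bB$) means that $\bA-\bB$ is positive definite (semi-definite).

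Let $\bW_k=\bH_k^+\bH_k\ge0$. With total transmit power $P_T$, the secrecy capacity is the following maximum over covariance matrices $\bR$ \cite{Khisti}\cite{Oggier}:
\begin{equation}
\label{eq:problem}
C_s=\max_{\bR\ge0,\ \tr\bR\le P_T}C(\bR),\qquad
C(\bR)=\ln\frac{|\bI+\bW_1\bR|}{|\bI+\bW_2\bR|}.
\end{equation}
As in \cite{LC}, our subject is this optimization problem.

The channel is assumed throughout to be strictly degraded, i.e. $\bD=\bW_1-\bW_2>0$. Then $\bW_1>0$, while $\bW_2$ may be singular. The solution is expressed through the positive semi-definite matrix
\begin{equation}
\label{eq:Z}
\bZ=\bW_2+\bW_2\bD^{-1}\bW_2=\bW_1\bD^{-1}\bW_2=\bW_2\bD^{-1}\bW_1,
\end{equation}
where the last two forms follow from $\bW_1=\bD+\bW_2$. Let $\bZ=\bU\diag\{\mu_i\}\bU^+$, with $\bU$ unitary and $\mu_1\ge\dots\ge\mu_m\ge0$, and let $\lambda_{\min}$ be the smallest eigenvalue of $\bW_1$.

\section{Closed-Form Solution}

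For $\lambda>0$, define
\begin{equation}
\label{eq:lam1}
\lambda_{1i}=\frac{2}{\lambda}\left(\sqrt{1+\frac{4\mu_i}{\lambda}}+1\right)^{-1},\qquad
P(\lambda)=\sum_{i=1}^m\lambda_{1i}-\tr\bW_1^{-1},
\end{equation}
and put $\bLam_1=\diag\{\lambda_{1i}\}$. In this notation, the threshold power of \cite{LC} is
\begin{equation}
\label{eq:PT0}
P_{T0}=P(\lambda_0),\qquad \lambda_0=\frac{\lambda_{\min}^2}{\mu_1+\lambda_{\min}}.
\end{equation}

\begin{thm}[Loyka and Charalambous \cite{LC}]
\label{thm:main}
Suppose that $\bW_1>\bW_2\ge0$ and $P_T>P_{T0}$. The equation $P(\lambda)=P_T$ has exactly one solution $\lambda>0$. For this $\lambda$, the matrix
\begin{equation}
\label{eq:Rstar}
\bR^*=\bU\bLam_1\bU^+-\bW_1^{-1}
\end{equation}
is positive definite and is the unique maximizer in \eqref{eq:problem}. Moreover,
\begin{equation}
\label{eq:Cs}
C_s=\ln\frac{|\bW_1|\,|\bLam_1|}{|\bI-\bW_2(\bW_1^{-1}-\bU\bLam_1\bU^+)|}
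=\ln\frac{|\bW_1|}{|\bW_2|}+\ln\frac{|\bLam_1|}{|\bLam_2|},
\end{equation}
where the last expression applies when $\bW_2>0$, with $\bLam_2=\bLam_1+\diag\{\mu_i^{-1}\}$.
\end{thm}
\begin{proof}
The proof is given in Section \ref{app:main}.
\end{proof}

The core of the proof is the inequality
\begin{equation}
\label{eq:key}
C(\bR)\le C(\bR^*)+\ln|\bI+\lambda(\bR-\bR^*)|\qquad\text{for all }\bR\ge0.
\end{equation}
The last term is at most $\lambda(\tr\bR-P_T)$, and optimality follows. Inequality \eqref{eq:key} also gives an explicit lower bound on the rate lost by using any other feasible covariance. When $\bW_2=0$ it is an identity, and the argument reduces to the familiar proof of water-filling with all modes active.

The form of the solution can be read off from the same argument. In the variable $\bX=\bW_1^{-1}+\bR$, the task is to minimize $|\bX^{-1}+\bZ|$ under a trace constraint. For any $\bS>0$, the Cauchy--Schwarz inequality gives
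\begin{equation}
\label{eq:idea}
|\bX^{-1}+\bZ|\ \ge\ \frac{|\bI+\bZ\bS|^2}{|\bX+\bS\bZ\bS|},
\end{equation}
with equality at $\bX=\bS$. For a given trace, the denominator is largest when $\bX+\bS\bZ\bS$ is a multiple of the identity. We therefore choose $\bS$ so that this happens at $\bX=\bS$, i.e. $\bS+\bS\bZ\bS=\lambda^{-1}\bI$. The numbers $\lambda_{1i}$ solve this quadratic equation in the eigenbasis of $\bZ$.

\begin{remark}
\label{rem:mmse}
Inequality \eqref{eq:idea} has a well-known meaning in estimation. Suppose that a vector with covariance $\bX$ is observed through $\bZ^{1/2}$ in unit white noise. The best linear estimator has error covariance $(\bX^{-1}+\bZ)^{-1}$. The estimator designed for covariance $\bS$ has error covariance $(\bI+\bS\bZ)^{-1}(\bX+\bS\bZ\bS)(\bI+\bZ\bS)^{-1}$, which cannot be smaller. This principle underlies the extremal property of the parallel sum of matrices \cite{AD}, and it is applied in \cite{Khisti} to the estimation of $\by_1$ from $\by_2$. The point here is that, in the variables $\bX$ and $\bZ$, the resulting bound can be optimized by inspection. The proof does not rely on this interpretation.
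\end{remark}

\section{Threshold Power}

The hypothesis $P_T>P_{T0}$ enters the proof of Theorem \ref{thm:main} only to ensure that $\bR^*>0$. Positivity of the closed-form expression is also the criterion in \cite[Theorem 2]{FS}, where it is tested after the solution has been computed. The next proposition gives an explicit sufficient condition in terms of the weakest mode of the difference channel.

\begin{prop}
\label{prop:threshold}
Let $\delta>0$ be the smallest eigenvalue of $\bW_1-\bW_2$, and let $P_{T1}=P(\delta)$. Then $P_{T1}\le P_{T0}$, and all conclusions of Theorem \ref{thm:main} hold for $P_T>P_{T1}$. If $\bW_1$ and $\bW_2$ commute, this threshold is exact: the matrix in \eqref{eq:Rstar} is not positive definite when $0<P_T\le P_{T1}$.
\end{prop}
\begin{proof}
The proof is given in Section \ref{app:threshold}.
\end{proof}

For commuting channels, $\lambda<\delta$ is the known condition for all parallel sub-channels to be active; see e.g. \cite{LC-rank}. Proposition \ref{prop:threshold} shows that it remains sufficient without commutativity.

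As an illustration, take the example of \cite{LC},
\begin{equation}
\bW_1=\begin{bmatrix}1.5&0.5\\0.5&1.5\end{bmatrix},\qquad
\bW_2=\begin{bmatrix}0.35&0.15\\0.15&0.35\end{bmatrix}.
\end{equation}
Here $\mu_1=2/3$, $\mu_2=1/4$, $\lambda_0=0.6$ and $\delta=0.8$. The threshold drops from $P_{T0}\approx0.77$ to the exact value $P_{T1}=(\sqrt{39}-5)/4\approx0.31$.

\section{Conclusion}

The full-rank optimal covariance of the strictly degraded Gaussian MIMO wiretap channel has been derived from the Cauchy--Schwarz inequality. One comparison gives both global optimality and uniqueness, whatever the rank of the eavesdropper channel. The explicit range of powers covered by the solution has also been extended. Rank-deficient solutions are outside the scope of this paper.

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:main}}
\label{app:main}

We use the classical determinant form of the Cauchy--Schwarz inequality.

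\begin{lemma}
\label{lem:CS}
If $\bA,\bB$ are complex $m\times n$ matrices with $n\ge m$, then
$|\bA\bB^+|\,|\bB\bA^+|\le|\bA\bA^+|\,|\bB\bB^+|$.
\end{lemma}
\begin{proof}
Let the vectors $\ba,\bb$ list the $m\times m$ minors of $\bA,\bB$ in the same order. By the Cauchy--Binet formula, the claim reads $(\bb^+\ba)(\ba^+\bb)\le(\ba^+\ba)(\bb^+\bb)$, which is the Cauchy--Schwarz inequality for vectors.
\end{proof}

\emph{Feasibility.} By \eqref{eq:lam1}, $\lambda_{1i}$ is the positive root of $s+\mu_is^2=1/\lambda$. It therefore decreases continuously and strictly from $\infty$ to $0$ as $\lambda$ runs over $(0,\infty)$. Hence $P(\lambda)=P_T$ has a unique solution, and $P_T>P_{T0}$ means that $\lambda<\lambda_0$. Then
\[
\lambda_{1i}+\mu_i\lambda_{1i}^2>\lambda_0^{-1}\ge\lambda_{\min}^{-1}+\mu_i\lambda_{\min}^{-2},
\]
so that $\lambda_{1i}>\lambda_{\min}^{-1}$ for all $i$. Thus $\bS=\bU\bLam_1\bU^+$ satisfies $\bS>\lambda_{\min}^{-1}\bI\ge\bW_1^{-1}$, and $\bR^*=\bS-\bW_1^{-1}$ is positive definite with trace $P_T$. In matrix form, the equations for the $\lambda_{1i}$ read
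\begin{equation}
\label{eq:S}
\bS+\bS\bZ\bS=\lambda^{-1}\bI.
\end{equation}

\emph{Optimality and uniqueness.} Take any $\bR\ge0$ and put $\bX=\bW_1^{-1}+\bR>0$. Then $\bI+\bW_1\bR=\bW_1\bX$ and, by \eqref{eq:Z},
\begin{equation}
\label{eq:factor}
\bI+\bZ\bX=\bI+\bW_2\bD^{-1}+\bW_1\bD^{-1}\bW_2\bR=\bW_1\bD^{-1}(\bI+\bW_2\bR).
\end{equation}
Taking determinants gives
\begin{equation}
\label{eq:rate}
C(\bR)=\ln\frac{|\bW_1|^2}{|\bD|}-\ln|\bX^{-1}+\bZ|.
\end{equation}
Lemma \ref{lem:CS} with $\bA=[\,\bX^{-1/2},\ \bZ^{1/2}\,]$ and $\bB=[\,\bX^{1/2},\ \bS\bZ^{1/2}\,]$ yields
\begin{equation}
\label{eq:CS}
|\bI+\bZ\bS|\,|\bI+\bS\bZ|\le|\bX^{-1}+\bZ|\,|\bX+\bS\bZ\bS|.
\end{equation}
Here $\bI+\bZ\bS=(\bS^{-1}+\bZ)\bS$, and $\bI+\bS\bZ=\lambda^{-1}\bS^{-1}$ by \eqref{eq:S}, so the left side equals $\lambda^{-m}|\bS^{-1}+\bZ|$. Again by \eqref{eq:S}, the positive definite matrix $\lambda(\bX+\bS\bZ\bS)$ equals $\bI+\lambda(\bR-\bR^*)$. Hence \eqref{eq:rate} and \eqref{eq:CS} give
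\begin{equation}
\label{eq:chain}
C(\bR)-C(\bR^*)=\ln\frac{|\bS^{-1}+\bZ|}{|\bX^{-1}+\bZ|}
\le\ln|\bI+\lambda(\bR-\bR^*)|\le\lambda(\tr\bR-P_T).
\end{equation}
The last step is $\ln(1+x)\le x$, applied to the eigenvalues of the Hermitian matrix $\lambda(\bR-\bR^*)$. It is strict unless they all vanish. Therefore $C(\bR)<C(\bR^*)$ for every feasible $\bR\ne\bR^*$.

\emph{Capacity.} The first expression in \eqref{eq:Cs} is $C(\bR^*)$, because $\bI+\bW_1\bR^*=\bW_1\bS$ and $\bI+\bW_2\bR^*=\bI-\bW_2(\bW_1^{-1}-\bS)$. If $\bW_2>0$, then \eqref{eq:Z} gives $\bZ^{-1}=\bW_2^{-1}-\bW_1^{-1}$. Thus $\bI+\bW_2\bR^*=\bW_2(\bZ^{-1}+\bS)=\bW_2\bU\bLam_2\bU^+$, which gives the second expression. \qed

\subsection{Proof of Proposition \ref{prop:threshold}}
\label{app:threshold}

For every $P_T>0$, the quantities $\lambda$, $\bS$ and $\bR^*$ are defined as above, and \eqref{eq:S} holds. Put $\bN=\bW_1^{-1}$. Setting $\bR=0$ in \eqref{eq:factor} and multiplying on the left by $\bN$, we obtain
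\begin{equation}
\label{eq:N}
\bN+\bN\bZ\bN=\bD^{-1}.
\end{equation}
The left side is at most $(\lambda_{\min}^{-1}+\mu_1\lambda_{\min}^{-2})\bI=\lambda_0^{-1}\bI$. Hence $\delta\ge\lambda_0$, and $P_{T1}\le P_{T0}$ because $P(\lambda)$ is decreasing.

Let $P_T>P_{T1}$, so that $\lambda<\delta$. Subtracting \eqref{eq:N} from \eqref{eq:S} and substituting $\bN=\bS-\bR^*$ gives
\begin{equation}
0<\lambda^{-1}\bI-\bD^{-1}=\bR^*+\bR^*\bZ\bS+\bS\bZ\bR^*-\bR^*\bZ\bR^*.
\end{equation}
Note that $\bZ\bS=\bS\bZ=\bU\diag\{\mu_i\lambda_{1i}\}\bU^+\ge0$. If $\bv$ is a unit eigenvector of $\bR^*$ with eigenvalue $r$, then
\begin{equation}
0<r\,(1+2\bv^+\bZ\bS\bv)-r^2\,\bv^+\bZ\bv,
\end{equation}
which forces $r>0$. Thus $\bR^*>0$, and the rest of the proof of Theorem \ref{thm:main} applies unchanged.

Finally, let $\bW_1$ and $\bW_2$ commute, and let $0<P_T\le P_{T1}$, so that $\lambda\ge\delta$. Choose a common eigenvector $\bv$ of $\bW_1,\bW_2$ with $\bD\bv=\delta\bv$. Then $\bN\bv=\nu\bv$ and $\bZ\bv=\mu\bv$ for some $\nu>0$ and $\mu\ge0$. Since $\bS$ is a function of $\bZ$, also $\bS\bv=s\bv$ for some $s>0$. By \eqref{eq:S} and \eqref{eq:N},
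\[
s+\mu s^2=\lambda^{-1}\le\delta^{-1}=\nu+\mu\nu^2.
\]
Hence $\bR^*$ has the eigenvalue $s-\nu\le0$. \qed

\end{document}
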